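# Exact Exponents of Generalized Multifractality in a Critical Random Matrix Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The typical scaling exponents of Slater determinants built from any number of neighbouring eigenvectors are found for the critical Moshe–Neuberger–Shapiro ensemble at arbitrary coupling. A sum rule ties the $k$-th exponent to the correlation hole around $k$ coinciding levels. The whole infinite sequence is expressed through the orthogonal polynomials of the Fermi distribution.

&nbsp;

Random matrix ensembles offer the simplest setting in which the critical states of the Anderson transition can be studied [1,2]. Such states are multifractal, and their levels obey a statistics intermediate between those of Wigner–Dyson and Poisson. A long-standing question is how much of the eigenvector structure can be read off from the levels.

Kravtsov and Muttalib [3] linked the critical power-law band matrices [4] to the ensemble of Moshe, Neuberger and Shapiro (MNS) [5], whose levels are free fermions at a finite temperature. They argued that the MNS eigenvectors are multifractal. For weak multifractality they identified the temperature with one exponent, $1-D_2$. The corresponding relation $\chi=(1-D_2)/2$ for the level compressibility [6] fails at strong multifractality [7]. Bogomolny and Giraud [8] proposed $\chi+D_1=1$ instead, and this has extensive numerical support [9]. The dimensions $D_q$ of the band matrices have been expanded at weak and at strong multifractality [7,10].

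The dimensions $D_q$ describe a *single* eigenvector. Critical eigenvectors with close energies are also nearly proportional to each other in a small region of space. Their $k\times k$ Slater determinants therefore scale with new exponents, a property known as generalized multifractality [11,12]. The typical exponents of these determinants are sums of the form $\gamma_1+\dots+\gamma_k$. In two dimensions the $\gamma_j$ are related to the Lyapunov spectrum of a critical strip, and they have been obtained numerically [13]. A subset of the exponents of averaged moments is known exactly at the spin quantum Hall transition [14]. We know of no exact determination of the sequence $\gamma_j$ at a critical point of a Wigner–Dyson class.

In this Letter we obtain all the $\gamma_j$ for the MNS ensemble at every coupling, and show that each of them is fixed by the level statistics. The derivation uses neither a sigma model nor an expansion in the coupling.

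The ensemble consists of pairs of $M\times M$ matrices, a Hermitian $H$ and a unitary $\Omega$. Their weight is $e^{-S}dH\,d\Omega$, where $d\Omega$ is the Haar measure and

$$S={\rm Tr}\,H^2+b\,{\rm Tr}\,Y^2,\qquad Y=\Omega^\dagger H\Omega-H,\qquad b=h^2M^2. \tag{1}$$

This is Eq. (8) of Ref. [3] for $\beta=2$, averaged over $\Omega$ as in Ref. [5]. The coupling $h>0$ is arbitrary and fixed. The eigenvalues $e^{i\theta_i}$ of $\Omega$ label the sites. At fixed $\Omega$, $H$ is a power-law band matrix with independent Gaussian entries,

$$\langle|H_{ij}|^2\rangle=\tfrac12\left(1+b\,|e^{i\theta_i}-e^{i\theta_j}|^2\right)^{-1}. \tag{2}$$

For $k$ orthonormal eigenvectors $\psi_a$ of $H$ and $|z|<1$ we define the local overlap matrix

$$P_{aa'}(z)=\sum_i\frac{1-|z|^2}{|e^{i\theta_i}-z|^2}\,\bar\psi_a(i)\psi_{a'}(i),\qquad \ell(z)=\ln\det P(z). \tag{3}$$

The Poisson kernel is a smooth box with relative size of order $\delta=1-|z|^2$, normalized so that ergodic states give $P=1$. By the Cauchy–Binet formula, $\det P$ is the squared Slater determinant summed over the box. The eigenvalues $\lambda_1\ge\dots\ge\lambda_k$ of $P$ lie between $\delta/4$ and $4/\delta$.

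In the eigenbasis of $H$ the weight is $e^{-S}\prod_{n<m}(E_n-E_m)^2\prod_n dE_n\,d\Omega$. We write $\langle\cdot\rangle_0$ for the plain average. We write $\langle\cdot\rangle_k$ for the average conditioned on $E_1=\dots=E_k=E$, obtained by dropping the vanishing factors with $n,m\le k$ and normalizing. In the latter, $P$ is built from these $k$ levels. We work at the band centre, with $ME$ bounded.

Let $\pi_0,\pi_1,\dots$ be the orthonormal polynomials on the real line for the Fermi weight

$$f(p)=\frac1{1+e^{p^2}/\zeta},\qquad \zeta=e^{1/h}-1, \tag{4}$$

and set

$$\boxed{\;\gamma_j=\int_{-\infty}^{\infty}\pi_{j-1}^2(p)\,f(p)\,[1-f(p)]\,dp\;},\qquad \Gamma_k=\gamma_1+\dots+\gamma_k . \tag{5}$$

**Our first result** holds at every box size. For each fixed $k$, as $M\to\infty$,

$$\langle\ln\det P(z)\rangle_k=[\Gamma_k+o(1)]\ln\delta+o(1), \tag{6}$$

uniformly for $1-|z|\ge M^{-1/50}$. The exponent obeys the sum rule

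$$\Gamma_k+N_k=k, \tag{7}$$

where $N_k$ is the mean number of levels expelled by $k$ coinciding levels in the limiting level process. Moreover, at fixed $z$ and real $q$,

$$\langle(\det P)^q\rangle_k-\langle(\det P)^{k-q}\rangle_k\to0. \tag{8}$$

This is the symmetry predicted from the sigma model in Refs. [12,15].

**Our second result** involves no conditioning. If $P$ is built from the $k$ lowest positive levels, then for every $j\le k$

$$\lim_{\delta\to0}\ \limsup_{M\to\infty}\left|\frac{\langle\ln\lambda_j\rangle_0}{\ln\delta}-\gamma_j\right|=0. \tag{9}$$

The proof begins with two preparations, on the levels and on the size of $Y$. We then derive a Ward identity which gives Eqs. (6)–(8), and finally remove the conditioning. Constants $C,c$ may depend on $h$ and $k$, but not on $M$.

&nbsp;

We begin with the levels. Their local limit is known [5,16], and we rederive it with the accuracy needed below. The Itzykson–Zuber integral over $\Omega$ gives a joint density proportional to

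$$\det\exp\left[-\tfrac12(E_n^2+E_m^2)-b(E_n-E_m)^2\right].$$

By Mehler's formula this kernel is proportional to that of $e^{-\tau\hat n}$. Here $\hat n$ is the number operator of an oscillator with eigenfunctions $\varphi_s$, and $4b\sinh^2(\tau/2)=1$. Put

$$L=\zeta_Me^{-\tau\hat n},\qquad K=L/(1+L),$$

with $\zeta_M$ fixed by ${\rm Tr}\,K=M$. Since $\tau\simeq1/(hM)$, we have $\zeta_M\to\zeta$.

The $r$-level correlation function is

$$R_r=\sum_{|\sigma|=r}{\rm Prob}(\sigma\text{ is occupied})\,\big|\det[\varphi_s(x_a)]_{s\in\sigma}\big|^2 .$$

Replacing the probability by $\prod_{s\in\sigma}n_s$, where $n_s$ are the eigenvalues of $K$, turns this sum into $\det K(x_a,x_{a'})$. The ratio of that product to the true probability is

$$\frac{\int_{-\pi}^\pi\phi(\alpha)\prod_{s\in\sigma}[n_s+(1-n_s)e^{-i\alpha}]\,d\alpha}{\int_{-\pi}^\pi\phi(\alpha)\,d\alpha},\qquad \phi=e^{-i\alpha(M-r)}\prod_{s\notin\sigma}(1-n_s+n_se^{i\alpha}).$$

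The sum $\sum_s n_s(1-n_s)$ is of order $M$. Hence $|\phi|\le Ce^{-cM\alpha^2}$, the phase of $\phi$ is $O(|\alpha|+M|\alpha|^3)$, and the denominator is of order $M^{-1/2}$. The integrals of $\alpha\phi$ and $\alpha^2|\phi|$ are $O(M^{-3/2})$. The ratio is therefore $1+O(1/M)$ uniformly in $\sigma$. All terms of the sum are nonnegative, so pointwise

$$R_r=[1+O(1/M)]\det K(x_a,x_{a'}). \tag{10}$$

Set $x=x_0+s/(2\sqrt b)$ and $y=x_0+t/(2\sqrt b)$. Mehler's formula gives, for each $m\ge1$,

$$\frac{L^m(x,y)}{2\sqrt b}\to\int\frac{dp}{2\pi}\,e^{ip(s-t)}\left(\zeta e^{-p^2-x_0^2}\right)^m,$$

locally uniformly in $s,t,x_0$, together with all derivatives in $s,t$. Both $K$ and $K^2$ can be approximated by polynomials in $L$ without constant term, with an error between $-\epsilon L$ and $\epsilon L$. The Cauchy–Schwarz inequality bounds the kernel of this error and its derivatives. Thus $K$ and $K^2$ converge in the same sense. At $x_0=0$ their limits are the Fourier transforms of $f$ and $f^2$.

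Under $\langle\cdot\rangle_k$ the remaining levels obey Eq. (10) with $K$ replaced by the Schur complement

$$K^{(k)}(x,y)=K(x,y)-\sum_{a,a'=0}^{k-1}\partial_E^aK(x,E)\,({\cal K}^{-1})_{aa'}\,\partial_E^{a'}K(E,y),$$

where ${\cal K}_{aa'}=\partial_x^a\partial_y^{a'}K(E,E)$. The hole density $K(x,x)-K^{(k)}(x,x)$ is nonnegative. Its integral is ${\rm Tr}\,{\cal K}^{-1}{\cal K}_2$, where ${\cal K}_2$ is built from $K^2$ in the same way. After rescaling, these two matrices tend to the moment matrices of $f$ and $f^2$. Passing to the basis $\pi_j$ we get

$$\int[K(x,x)-K^{(k)}(x,x)]\,dx\to N_k=\sum_{j=0}^{k-1}\int\pi_j^2f^2\,dp . \tag{11}$$

The hole of the limiting kernel has the same integral, so no part of the hole escapes from the scale $|x-E|\sim1/M$. Equations (5) and (11) give Eq. (7).

As positive kernels, $0\le K^{(k)}\le K^{(1)}\le K\le L$ for $k\ge1$. With or without conditioning, the correlation functions of the unconstrained levels therefore satisfy

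$$R_1\le CMe^{-x^2},\qquad R_r\le C_rM^r,\qquad R_2\le CM^2\min\{1,M^2(x-y)^2\}. \tag{12}$$

For $k\ge1$ we also have $R_1\le CM^3(x-E)^2$.

&nbsp;

Next we show that in the eigenbasis of $H$, for every $k\ge0$,

$$\|Y\|\le CM^{-1/2},\qquad \max_n|Y_{nn}|\le M^{-9/10}, \tag{13}$$

except on an event of probability smaller than any power of $1/M$.

Take first $k=0$. By Eq. (2), at fixed $\Omega$ the Hermitian matrix $Y$ has independent centred Gaussian entries of variance at most $1/(2b)$. Such a matrix has norm at most $C\sqrt{M/b}$ with probability $1-O(e^{-M})$ [17]. This is the first bound.

For the second, consider the kernel $I(X,X')=\int d\Omega\,e^{-b{\rm Tr}(\Omega^\dagger X'\Omega-X)^2}$. It is positive definite, being a group average of a Gaussian kernel. Let $H_t$ be $H$ with $E_n$ shifted by $t$. At fixed spectrum, the mean of $e^{2btY_{nn}-bt^2}$ is

$$I(H_t,H)/I(H,H)\le[I(H_t,H_t)/I(H,H)]^{1/2}.$$

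The joint level density $\varrho$ is proportional to $I(H,H)\,e^{-{\rm Tr}H^2}\prod_{n<m}(E_n-E_m)^2$. Its shift $\varrho_t$ satisfies $\int\sqrt{\varrho\varrho_t}\le1$. Hence

$$\Big\langle e^{2btY_{nn}-bt^2-tE_n-t^2/2}\prod_{m\ne n}\Big|1+\frac t{E_n-E_m}\Big|\Big\rangle_0\le1. \tag{14}$$

Choose $t=\pm1/M$ and any large $a$. By Eq. (12), the following hold with probability $1-O(M^{3-a})$: $\|H\|\le M$; every interval of length $1/M$ contains at most $M^{1/40}$ levels; and all $|E_n-E_m+t|\ge M^{-a}$. Minus the logarithm of the product is then at most

$$\sum_{m\ne n}\ln\Big(1+\frac{|t|}{|E_n-E_m+t|}\Big)\le C_aM^{1/40}\ln M .$$

Markov's inequality applied to Eq. (14) now gives the second bound, with room to spare.

For $k\ge1$, with conditional probability $1-O(M^{1-a})$ we have $\|H\|\le M$ and no other level within $M^{-a}$ of $E$. Move $E_1,\dots,E_k$ by at most $M^{-a-5}$ at fixed $\Omega$. This changes $Y$ negligibly and, apart from the dropped factors, changes the weight by a bounded factor. By Eq. (10), the probability of finding $k$ levels this close to $E$ is at least a power of $1/M$. The conditioning thus costs only a power of $M$, and Eq. (13) follows.

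All quantities estimated below have second moments bounded by powers of $M$. The exceptional event can therefore be ignored.

&nbsp;

We now derive the Ward identity. Put $\eta=M^{-2/5}$ and

$$v(x)=\frac{4\eta^4(x-E)}{[(x-E)^2+\eta^2][(x-E)^2+4\eta^2]}=\sum_{\alpha=1}^4\frac{c_\alpha}{x-\xi_\alpha}.$$

The poles are $\xi_\alpha=E\pm i\eta,\ E\pm2i\eta$, and $|c_\alpha|=2\eta^2/3$. Note that $v(E)=0$ and $v'(E)=1$. With $G_\alpha=(H-\xi_\alpha)^{-1}$, define the complex vector field

$${\cal D}H=\Omega\,v(H),\qquad {\cal D}\Omega=-\Omega B,\qquad {\cal D}\Omega^\dagger=B\Omega^\dagger,\qquad B=-\sum_\alpha c_\alpha G_\alpha\Omega G_\alpha . \tag{15}$$

Up to a constant this is the Hamiltonian flow of ${\rm Tr}\,v(H)\Omega$. The action of such flows on $Y$ is familiar from the Calogero–Moser reduction [18], and we check directly what is needed.

First, $[H,B]=[v(H),\Omega]$ gives ${\cal D}Y=[B,Y]$. Thus ${\rm Tr}\,Y^2$ is conserved, and

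$${\cal D}S=2\sum_nE_nv(E_n)\,\Omega_{nn}. \tag{16}$$

Second, $B_{nm}=v_{nm}\Omega_{nm}$, where $v_{nm}$ is the divided difference of $v$ at $E_n,E_m$. The divergence of ${\cal D}$ is $\sum_{nm}v_{nm}\Omega_{nn}$ with respect to $dH$, and the opposite with respect to $d\Omega$. Hence $\langle{\cal D}\Phi\rangle_0=\langle\Phi\,{\cal D}S\rangle_0$.

Let $F$ be a smooth function of $\Omega$ and of the projector $\Pi_J$ on a set $J$ of $k$ levels, invariant under simultaneous conjugation. We take

$$\Phi=\epsilon^{-k^2}\sum_{|J|=k}F(\Pi_J,\Omega)\exp\Big[-\sum_{n\in J}(E_n-E)^2/\epsilon^2\Big].$$

Level crossings produce no boundary terms, since they have codimension three and the gradient of $\Phi$ has only simple poles there.

We have ${\cal D}E_n=v(E_n)\Omega_{nn}$. As $\epsilon\to0$ at fixed $M$, the variables $x_n=(E_n-E)/\epsilon$ with $n\in J$ decouple from the rest. They acquire the weight $e^{-\sum x_n^2}\prod_{n<m}(x_n-x_m)^2$, for which $\langle x_n^2\rangle=k/2$. Let $\Psi$ be the matrix with columns $\psi_1,\dots,\psi_k$, and let $A_p=\Psi^\dagger\Omega^p\Psi$. We obtain the exact identity

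$$\langle{\cal D}F\rangle_k=\langle F\,(k\,{\rm Tr}A_1+{\cal D}S)\rangle_k . \tag{17}$$

We shall also use the invariance of the weight under $\Omega\to\Omega U$ for any unitary $U$ commuting with $H$. Such $U$ include all diagonal phases and all $U(k)$ rotations of the degenerate subspace. The invariance implies

$$\langle{\rm Tr}A_1\rangle_k=0,\qquad k\langle{\rm Tr}\,\Omega^\dagger\,{\rm Tr}A_1\rangle_k=\langle{\rm Tr}A_1A_1^\dagger\rangle_k\equiv\Gamma^{(M)}.$$

It also removes all cross terms $\bar\Omega_{mm}\Omega_{nn}$ with $m\ne n$. By Eqs. (12) and (16),

$$\langle{\rm Tr}\,\Omega^\dagger\,{\cal D}S\rangle_k=O(M\eta^3)=O(M^{-1/5}),\qquad\langle|{\cal D}S|^2\rangle_k=O(M\eta^5)=O(M^{-1}). \tag{18}$$

&nbsp;

The first application of Eq. (17), with $F={\rm Tr}\,\Omega^\dagger$, determines $\Gamma^{(M)}$. Writing $Z_\alpha=G_\alpha-\Omega^\dagger G_\alpha\Omega$, we have

$${\cal D}\,{\rm Tr}\,\Omega^\dagger={\rm Tr}\,v'(H)+\tfrac12\sum_\alpha c_\alpha{\rm Tr}\,Z_\alpha^2 . \tag{19}$$

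Let us show that the mean of the last term tends to zero. Drop the index $\alpha$ and put $g(x)=1/(x-\xi)$ and $g_n=g(E_n)$. Then $Z=GYG(1+YG)^{-1}$, and $\|YG\|\le CM^{-1/10}$ by Eq. (13). Therefore

$${\rm Tr}\,Z^2=\sum_{nm}g_n^2g_m^2|Y_{nm}|^2+O(M^{-1/10})\sum_{nm}|g_n|^2|g_m|^2|Y_{nm}|^2 . \tag{20}$$

At fixed spectrum, integrate by parts along $\Omega\to\Omega(1+\epsilon e_{nm})$, where $e_{nm}$ is a matrix unit and $E_n\neq E_m$. To first order, $S$ changes by $2b\epsilon(E_n-E_m)Y_{mn}$, and $Y_{nm}$ changes by $\epsilon(E_n-E_m+Y_{nn}-Y_{mm})$. With a bar denoting the average over $\Omega$, this gives

$$2b\,\overline{|Y_{nm}|^2}=1+\frac{\overline{Y_{nn}-Y_{mm}}}{E_n-E_m}. \tag{21}$$

Multiply either sum in Eq. (20) by $\eta^2$ and average, using Eqs. (12) and (13). The terms with $n,m\le k$ contribute $O(M^{-1}\eta^{-2})$. The other diagonal terms contribute $O(M^{-4/5}\eta^{-1})$. The fraction in Eq. (21) contributes $O(M^{-9/10}\eta^{-1}\ln M)$. All three tend to zero.

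It remains to treat the term $1$ in Eq. (21). By Eq. (10), with $\omega=g^2$ or $\omega=|g|^2$, it gives

$$\frac{\eta^2}{2b}\Big(\int\omega(x)K(x,x)\,dx\Big)^2+O\Big(\frac1{M\eta}\Big).$$

The error includes the $k$ fixed levels, the hole, and the exchange term. The last is bounded using $\int K^{(k)}(x,y)^2dy\le K(x,x)$.

For $\omega=|g|^2$ this expression is $O(1)$. For $\omega=g^2$ it tends to zero, because $\int g^2dx=0$ and $K(x,x)/M$ is bounded and asymptotically constant on the scale $\eta$. Hence $\eta^2\langle{\rm Tr}Z^2\rangle_k\to0$.

Equations (17)–(19) now give $\Gamma^{(M)}=\langle{\rm Tr}\,v'(H)\rangle_k+o(1)$. For $k=0$ the same computation gives $\langle{\rm Tr}\,v'(H)\rangle_0=o(1)$. We subtract the two relations. The correction in Eq. (10) contributes $O(\eta)$, and $v'\to1$ on the scale of the hole. By Eq. (11),

$$\Gamma^{(M)}=k-\int v'(x)[K(x,x)-K^{(k)}(x,x)]\,dx+o(1)\ \to\ k-N_k=\Gamma_k . \tag{22}$$

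&nbsp;

The second application of Eq. (17) shows that this number is a scaling exponent. Put $u(x)=v(x)/(x-E)$. At the degeneracy, first-order perturbation theory gives ${\cal D}\Pi=-\Pi\Omega[u(H)-\Pi]$ for $\Pi=\Psi\Psi^\dagger$. In differentiating $\det P$ we may therefore use

$${\cal D}A_p=A_1A_p-\Psi^\dagger\Omega\,u(H)\Omega^p\Psi+\Psi^\dagger({\cal D}\Omega^p)\Psi .$$

Since $(H-E)\Psi=0$, we have $\|(H-E)\Omega^j\Psi\|\le|j|\,\|Y\|$. Acting on $\Omega^j\Psi$, the resolvent $G_\alpha$ thus equals $(E-\xi_\alpha)^{-1}$ up to $|j|\,\|Y\|/\eta^2$. On the same vectors, $u(H)=1$ and $B=v'(E)\Omega=\Omega$ up to $C(1+|j|)\|Y\|/\eta$. For all integers $p$ it follows that

$${\cal D}A_p=A_1A_p-(p+1)A_{p+1}+O\big((1+p^2)M^{-1/10}\big).$$

Now sum the series $P(z)=\sum_{p\ge0}z^pA_{-p}+\sum_{p>0}\bar z^pA_p$. Up to the error, ${\cal D}P=A_1P+{\cal T}P$, where ${\cal T}=z^2\partial_z-\partial_{\bar z}$ generates Möbius maps of the disc. Since $\|P^{-1}\|\le4/\delta$,

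$${\cal D}\ell={\rm Tr}A_1+{\cal T}\ell+O(\delta^{-4}M^{-1/10}). \tag{23}$$

For $1-|z|\ge M^{-1/50}$, Eq. (17) with $F=\ell$ becomes

$${\cal T}\langle\ell\rangle_k=k\langle\ell\;{\rm Tr}A_1\rangle_k+O(M^{-1/50}). \tag{24}$$

We evaluate the right side by the matrix version of Aleksandrov averaging [19]. Let $W_{11}=A_1^\dagger,W_{12},W_{21},W_{22}$ be the blocks of $\Omega^\dagger$ relative to $\Pi$, and put

$$\Theta(z)=W_{11}+zW_{12}(1-zW_{22})^{-1}W_{21}.$$

Then $Q=\Psi^\dagger(1-z\Omega^\dagger)^{-1}\Psi=(1-z\Theta)^{-1}$, and

$$P=Q+Q^\dagger-1=Q(1-|z|^2\Theta\Theta^\dagger)Q^\dagger .$$

Positivity of $P$ gives $\|z\Theta\|<1$, so that

$$\ell=\ln\det(1-|z|^2\Theta\Theta^\dagger)+2\,{\rm Re}\sum_{r\ge1}\frac{{\rm Tr}(z\Theta)^r}r .$$

A $U(k)$ rotation sends $\Theta\to U\Theta$ and $A_1\to A_1U^\dagger$. When $\ell\,{\rm Tr}A_1$ is averaged over $U$, only the term $z\,{\rm Tr}\,U\Theta$ in $\ell$ survives, and it gives $z\,{\rm Tr}(\Theta A_1)/k$. The average over $\Omega\to e^{i\alpha}\Omega$ then replaces $\Theta(z)$ by $\Theta(0)=A_1^\dagger$. Thus, exactly,

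$$k\langle\ell\;{\rm Tr}A_1\rangle_k=z\,\Gamma^{(M)} .$$

The function $\langle\ell\rangle_k$ depends only on $s=|z|^2$ and vanishes at $s=0$. Equation (24) therefore reads

$$-z(1-s)\,\frac{d\langle\ell\rangle_k}{ds}=z\,\Gamma^{(M)}+O(M^{-1/50}).$$

Integration along a radius, together with Eq. (22), proves Eq. (6).

To obtain Eq. (8), take $F=[\det P(z)]^{k-q}[\det P(z')]^q$. By Eq. (23), the terms $k\,{\rm Tr}A_1$ on the two sides of Eq. (17) cancel. So $({\cal T}_z+{\cal T}_{z'})\langle F\rangle_k\to0$ locally uniformly. The same holds for the conjugate operator, since $F$ is real. Hence $\langle F\rangle_k$ is asymptotically invariant under Möbius maps applied to both points. One such map exchanges $0$ and $z$, and $P(0)=1$. This proves Eq. (8).

&nbsp;

We now remove the conditioning, in three steps. Put $d=\ln(1/\delta)\ge1$. Let $\ell_J$ be the quantity (3) for a set $J$ of $k$ levels, so that $|\ell_J|\le3kd$. We call a random variable *tight* if it is bounded in probability uniformly in $M$ and $z$.

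First we replace exact degeneracy by near degeneracy. Let $w(x)$ be the weight defining $\langle\cdot\rangle_k$, but evaluated at $E_a=E+x_a/M$ with $|x_a|\le\epsilon$. It is a function of $\Omega$ and of the other levels. The action is quadratic in $x$. If no other level lies within $2\epsilon/M$ of $E$, then

$$\frac{w(x)+w(-x)}2\ge\sqrt{w(x)w(-x)}\ge w(0)\exp\Big[-C\epsilon^2\Big(1+\sum_{m>k}\frac1{M^2(E_m-E)^2}\Big)\Big].$$

The sum has a bounded conditional mean, by the two bounds on $R_1$. By Eq. (10), the ratio of the total masses of $w(x)$ and $w(0)$ tends to $1$ as $M\to\infty$ and then $\epsilon\to0$.

Average over $x$ with the even weight $\prod_{a<a'}(x_a-x_{a'})^2$. By the last two facts, the resulting normalized law approaches the conditional law in total variation. Also $\ell_J$ depends only on the matrix $\Omega$, and not on $x$. For a cell $c$ of length $2\epsilon/M$ centred at $E$, Eq. (6) then gives, as $M\to\infty$,

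$$\Big\langle\sum_{J\subset c}\ell_J\Big\rangle_0=-d\,[\Gamma_k+o_\epsilon(1)]\,\langle{\cal N}_c\rangle_0 . \tag{25}$$

Here ${\cal N}_c$ counts the sets of $k$ levels in the cell, and $o_\epsilon(1)\to0$ as $\epsilon\to0$, uniformly in $d$.

Second, we show that all sets of nearby levels have the same exponent. Suppose that $r\ge k$ levels lie in the window $|E_n|\le R/M$, with $R$ fixed. Let $\Lambda_k$ be the logarithm of the product of the $k$ largest eigenvalues of their $r\times r$ overlap matrix. If $r<k$, put $\Lambda_k=0$.

Use a basis made of the outside eigenvectors and of a uniformly random basis of the window subspace. Condition on $r$, on the outside levels, and on the matrix $\Omega$ in this basis. This fixes the overlap matrix. The window block $X$ of $MH$ is distributed on $\|X\|\le R$ with density proportional to

$$e^{-S}\prod_{m\ \rm outside}\det(ME_m-X)^2\ \propto\ e^{{\rm Tr}\,TX+\vartheta(X)} .$$

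Here $T$ does not depend on $X$, and Taylor's formula gives

$$|\vartheta|\le CrR^2\Big[1+\sum_{m\ \rm outside}(M|E_m|-R)^{-2}\Big].$$

By Eq. (12), both $r$ and this bound are tight.

The norm $\|T\|$ is tight as well. Indeed, shifting $X$ by $\epsilon'T/\|T\|$ shows that $\|X\|\le R-\epsilon'$ has conditional probability at most $\exp(2\sup|\vartheta|-\epsilon'\|T\|)$. A large $T$ would thus force a level within $\epsilon'/M$ of an edge of the window. By Eq. (12), that event has probability $O(\epsilon')$.

Consequently the law of the eigenbasis of $X$ is bounded by a tight multiple of the Haar measure. For any set $J$ of $k$ window levels, interlacing and the Cauchy–Binet formula give

$$\Lambda_k+\ln|\det V_J|^2\le\ell_J\le\Lambda_k .$$

Here $V_J$ is a $k\times k$ block of the unitary matrix connecting the eigenbases of $X$ and of the overlap matrix. A minor of a Haar unitary matrix is almost surely nonzero. Therefore

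$$\max_J\,(\Lambda_k-\ell_J)\quad\text{is tight}. \tag{26}$$

Third, tile the window by cells and put ${\cal N}=\sum_c{\cal N}_c$. At fixed $R$ its moments are bounded. Equations (25) and (26) give

$$\frac{\langle{\cal N}\Lambda_k\rangle_0}{d\,\langle{\cal N}\rangle_0}=-\Gamma_k+o_\epsilon(1)$$

as $M\to\infty$ and then $d\to\infty$. The limiting level process is stationary and determinantal, with a rapidly decaying kernel. At fixed $\epsilon$, the relative variance of ${\cal N}$ therefore vanishes as $R\to\infty$. Since $\Lambda_k/d$ is bounded and $\epsilon$ is arbitrary, $\langle\Lambda_k\rangle_0/d\to-\Gamma_k$ when $M$, $d$ and $R$ tend to infinity in this order.

The $k$ lowest positive levels lie in the window with a probability that tends to $1$ as $R\to\infty$. For a subset $J$ of $j$ of these levels, interlacing gives

$$\ell_J\le\ln(\lambda_1\cdots\lambda_j)\le\Lambda_j .$$

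The preceding argument, with $j$ in place of $k$, shows that $\langle\ln(\lambda_1\cdots\lambda_j)\rangle_0/d\to-\Gamma_j$. Taking differences in $j$ proves Eq. (9).

&nbsp;

Let us examine the exponents (5). Since $f$ is even and $f(1-f)=\zeta\,\partial_\zeta f$, the first two are ratios of polylogarithms:

$$\gamma_1=\frac{{\rm Li}_{-1/2}(-\zeta)}{{\rm Li}_{1/2}(-\zeta)},\qquad\gamma_2=\frac{{\rm Li}_{1/2}(-\zeta)}{{\rm Li}_{3/2}(-\zeta)} . \tag{27}$$

For $k=1$ the hole contains $N_1=1-\chi$ levels, so $\gamma_1=\chi$. Equation (8), differentiated at $q=1$, then gives $\langle P\ln P\rangle_1\to\chi\ln(1/\delta)$. The differentiation is allowed because the moments are entire in $q$ and locally bounded uniformly in $M$. This is the relation $D_1=1-\chi$ of Ref. [8] in box-counting form. It is the first member of the hierarchy (7). The members with $k\ge2$ tie the correlations of $k$ eigenvectors to those of $k+1$ levels.

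For weak multifractality, $h\to0$, the weight $f$ becomes a step and the $\pi_j$ become Legendre polynomials. For strong multifractality, $h\to\infty$, it becomes Gaussian and they become Hermite polynomials. At fixed $j$,

$$\gamma_j\simeq(2j-1)\,\frac h2\quad(h\to0),\qquad 1-\gamma_j\simeq\frac{4^{1-j}}{\sqrt2\,h}\binom{2j-2}{j-1}\quad(h\to\infty). \tag{28}$$

The first formula contains the value $\chi=h/2$ of Ref. [3]. It also reproduces the ratios $1:3:5:\dots$ required by generalized parabolicity [13]. However, Eq. (5) shows that $0<\gamma_j<1$ for all $j$. Generalized parabolicity therefore fails at every $h>0$, however weak the multifractality.

The scope of these results is as follows. They are proved for $\beta=2$, at the band centre, and with $\Omega$ integrated as in Ref. [5]. They concern typical exponents, that is, averages of logarithms, and they do not determine $D_2$. The equivalence proposed in Ref. [3] suggests the same $\gamma_j$ for band matrices on a regular lattice with a matched coupling, but we have not proved this.

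In conclusion, the level statistics of the critical MNS ensemble determines an infinite sequence of eigenvector exponents at every coupling. The link is the sum rule $\Gamma_k+N_k=k$, and the exponents are given in closed form by Eq. (5).
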